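\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\ns}{\mathbb N}
\newcommand{\zs}{\mathbb Z}
\newcommand{\rs}{\mathbb R}
\newcommand{\cs}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\DR}{DR}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title[Diagonal coinvariants in many sets of variables]
{The dimension of diagonal coinvariants\\ in many sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diagonal coinvariant space $\DR_{d,n}$ is the quotient of the ring of
polynomials in $d$ sets of $n$ variables by the ideal generated by the
$\Sn_n$-invariants with no constant term. We find the limit shape of its
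cumulative Hilbert function when $n$, and then $d$, tend to infinity. For
every $c>0$, the part of degree at most $c\,n\,(d!\,n)^{1/d}$ has dimension
$$
n!\,\big(\min(c,4)+o(1)\big)^{dn}.
$$
On this exponential scale, the quotient is thus as large as the polynomial
ring up to $c=4$, and then stops growing. Exact dimensions are known for
$d\le 2$, and a formula related to Tamari intervals was conjectured for $d=3$.
Our lower bound comes from counting products of power sums. The matching upper
bound comes from a straightening rule and an encoding of monomials by forests.
For the whole space we obtain the same estimate with a constant between $4$
and $12$. We do not prove that this last constant is $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a matrix of variables with $d$ rows and $n$ columns
$x_1,\ldots,x_n$, and let $\Sn_n$ permute the columns. The \emph{diagonal
coinvariant space} is
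$$
\DR_{d,n}=\cs[X]/I,
$$
where $I$ is generated by the invariant polynomials that vanish at $0$. It is
finite dimensional, and graded by the total degree. Its dimension is $n!$ when
$d=1$~\cite{artin}. It is $(n+1)^{n-1}$ when $d=2$, by a deep theorem of
Haiman~\cite{haiman02}.

For $d=3$, Haiman's computations~\cite{haiman94} suggested the values
$$
2^n(n+1)^{n-2}\qquad\hbox{and}\qquad \frac{2}{n(n+1)}\binom{4n+1}{n-1}
$$
for the dimensions of the space and of its sign component. The second number
also counts intervals in the Tamari lattice~\cite{chapoton}. This coincidence
gave birth to the $m$-Tamari lattices~\cite{bpr}, whose intervals were counted
by Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{bfp}, and in labelled
form in~\cite{bcp}. The question behind these papers is how large $\DR_{d,n}$
is once $d$ exceeds $2$.

For general $d$, the published results mostly concern low degrees.
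Bergeron~\cite{bergeron} proposed a product formula for the first terms of the
Hilbert series, and Ercan~\cite{ercan} recently proved it up to degree about
$n/2$. Gonz\'alez and Manosalva~\cite{gm} constructed bases in a similar
range. They also give a spanning set of the whole space, adapted
from~\cite{haiman94}, with $\prod_{j=1}^{n}\binom{j-1+d}{d}$ elements. These
results leave the dimension anywhere between $n!^{1+o(1)}$ and $n!^{d+o(1)}$.

\medskip
In this paper, we study degrees of order $n^{1+1/d}$, at which the space
reaches its full exponential size. Let
$$
\mu=(d!\,n)^{1/d},
$$
so that, for $n$ large, about $c^dn$ monomials in $d$ variables have degree at
most $c\mu$. We denote by $\DR_{d,n}[c]$ the part of $\DR_{d,n}$ of degree at
most $cn\mu$. Stirling's formula gives, for the number of monomials of
$\cs[X]$ in this range,
\begin{equation}\label{trivial}
\lim_{n\to\infty}\left(\frac1{n!}\binom{\lfloor cn\mu\rfloor+dn}{dn}\right)^{1/n}
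=e\,d!\left(\frac{ec}{d}\right)^d\le e^2\sqrt d\;c^d .
\end{equation}
Our main result says that this obvious upper bound has the right exponential
order up to $c=4$, and that nothing more is gained after this point.

\begin{Theorem}\label{thm:main}
Let $c>0$ and $0<\eta<\min(c,4)$. For every large enough $d$, and every $n$
large enough in terms of $d$,
$$
n!\,\big(\min(c,4)-\eta\big)^{dn}\le \dim\DR_{d,n}[c]\le
n!\,\big(\min(c,4)+\eta\big)^{dn}.
$$
\end{Theorem}

Our second result deals with the whole space, for all values of $d$.

\begin{Theorem}\label{thm:total}
The limit $\rho_d=\lim_n(\dim\DR_{d,n}/n!)^{1/n}$ exists, and
$\dim\DR_{d,n}\le n!\,\rho_d^{\,n}$ for all $n$. There is an absolute constant
$C$ such that
$$
\frac{4^d}{C\,d^4}\le\rho_d\le C\,12^d .
$$
Moreover,
\begin{equation}\label{sup}
\rho_d=\sup_{c>0}\ \limsup_{n\to\infty}\big(\dim\DR_{d,n}[c]/n!\big)^{1/n}.
\end{equation}
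\end{Theorem}

Theorem~\ref{thm:main} and~\eqref{sup} suggest that $\rho_d^{1/d}$ tends to
$4$. To conclude this, one would have to exchange the limits in $c$ and $d$,
and we have not been able to do so.

\medskip
In Section~\ref{sec:rel} we recall a family of elements of $I$, and prove
Theorem~\ref{thm:total} apart from its lower bound. The lower bounds of both
theorems are established in Section~\ref{sec:lower}. Section~\ref{sec:upper},
which is the core of the paper, contains the upper bound of
Theorem~\ref{thm:main}. We end with a few questions in
Section~\ref{sec:final}.

Let us say what is borrowed. Lemma~\ref{lem:rel} is known. Straightening
monomials with respect to a convex function of their exponents is modelled on
the descent basis of Garsia and Stanton~\cite{gs} for $d=1$.
Lemma~\ref{lem:collide} is the usual argument in which distinct points are
made to collide, as in~\cite{gp,fl}. Finally, Section~\ref{sec:upper} relies
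on a theorem of Ordentlich, Regev and Weiss on lattice coverings~\cite{orw}.

\section{Relations, and a first spanning set}\label{sec:rel}

We gather here the algebraic tools of the paper. We then use them to describe
a spanning set of $\DR_{d,n}$ by decorated forests, which is a rough version
of the construction of Section~\ref{sec:upper}.

\medskip
\noindent{\bf Notation.} We write $[n]=\{1,\ldots,n\}$. The \emph{length}
$|b|$ of a vector $b\in\ns^d$ is the sum of its coordinates, and $x_i^b$ is
the corresponding monomial in the $i$th column. A monomial of $\cs[X]$ reads
$x^\ba=x_1^{a_1}\cdots x_n^{a_n}$. The power sums $p_b=\sum_i x_i^b$, for
$b\ne0$, generate the algebra of invariants~\cite{weyl}, and hence the ideal
$I$.

\subsection{A family of relations}

The following relations go back to~\cite[Sec.~3.2]{haiman94}. They appear in
this generality in~\cite[Thm.~2.1]{ercan}.

\begin{Lemma}\label{lem:rel}
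Let $W\subset[n]$, let $s>n-|W|$, and let $b_1,\ldots,b_s$ be non-zero vectors
of $\ns^d$. For a map $\varphi:[s]\to W$, let
$\omega(\varphi)=\prod_{i\in W}|\varphi^{-1}(i)|!$. Then
$$
H_W(b_1,\ldots,b_s):=\sum_{\varphi:[s]\to W}\omega(\varphi)
\prod_{t=1}^s x_{\varphi(t)}^{b_t}
$$
belongs to $I$.
\end{Lemma}

\begin{proof}
Let $y_i=\sum_t z_tx_i^{b_t}$, where the $z_t$ are new indeterminates. Modulo
$I$, we have $\prod_{i=1}^n(1-y_i)\equiv1$, and thus
$$
\prod_{i\in W}(1-y_i)^{-1}\equiv\prod_{i\notin W}(1-y_i).
$$
The right-hand side has degree less than $s$ in the $z_t$. It remains to
extract the coefficient of $z_1\cdots z_s$.
\end{proof}

\noindent{\bf Examples}\\
1. When $W=[n]$ and $s=1$, we recover the power sum $p_{b_1}$.\\
2. When $W=\{i\}$ and $s=n$, we find that the $n$th power of every variable
lies in $I$.

\medskip
A \emph{potential} is a map from the monomials to a totally ordered set. Once
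a potential is fixed, we call a monomial \emph{reducible} if it is congruent
modulo $I$ to a linear combination of monomials of the same degree and of
strictly smaller potential. In each degree, the irreducible monomials span the
quotient.

\subsection{A spanning set described by forests}

\begin{Proposition}\label{prop:crude}
For all $d$ and $n$, we have $\dim\DR_{d,n}\le(52n)^n\,12^{dn}$.
\end{Proposition}

\begin{proof}
We take for the potential of $x^\ba$ the sum of the squares of its $dn$
exponents. Let $k\ge1$. For $a\in\ns^d$ and $0\le t\le 2k$, let $a^{(t)}$ be
obtained by applying the map $u\mapsto\lfloor(u+t)/(2k+1)\rfloor$ to each
coordinate of $a$. These $2k+1$ vectors add up to $a$, and
$a^{(2k)}-a^{(t)}\in\{0,1\}^d$.

Fix an irreducible monomial $x^\ba$, and set $a_0=0$. We say that $j$
\emph{leans on} $i$, at level $k$, if
$$
a_i^{(2k)}-a_j^{(t)}\in\{0,1\}^d\quad\hbox{for some }t<2k.
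$$
Given $a_i$ and $t$, this leaves at most $(4k+2)^d$ values for $a_j$.

Let $W\subset[n]$ be such that no element of $W$ leans on $0$, nor on a
smaller element of $W$. We claim that $|W|\le n/(k+1)$. Assume the contrary,
so that $k|W|>n-|W|$. Choose permutations $\sigma_0,\ldots,\sigma_{k-1}$ of
$W$, and apply Lemma~\ref{lem:rel} to the $k|W|$ non-zero vectors
$$
a_j^{(2u)}+a_{\sigma_u(j)}^{(2u+1)},\qquad 0\le u<k,\quad j\in W.
$$
Now sum over the permutations, with their signs. A map $\varphi$ contributes
only if $j\mapsto\varphi(u,j)$ is a bijection for each $u$, and then
$\omega(\varphi)=k!^{|W|}$. Hence
$$
\prod_{t<2k}\det\Big(x_i^{a_j^{(t)}}\Big)_{i,j\in W}\in I .
$$
Multiply this by
$\prod_{i\in W}x_i^{a_i^{(2k)}}\prod_{i\notin W}x_i^{a_i}$. The terms of the
product are indexed by permutations $\pi_0,\ldots,\pi_{2k-1}$ of $W$, the
exponent of $x_i$ being $a_i^{(2k)}+\sum_ta^{(t)}_{\pi_t(i)}$ for $i\in W$.
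The identity permutations give $x^\ba$.

Expand the squares in the potential, and apply the rearrangement inequality in
each coordinate. This shows that no term has a larger potential than $x^\ba$.
In case of equality, the sequences $(a_i^{(2k)})_i$ and
$(a^{(t)}_{\pi_t(i)})_i$ are similarly ordered in each coordinate, for each
$t$. They then form the same pairs of values as for the identity, so that
$\pi_t(i)$ leans on $i$. This forces $\pi_t(i)\le i$ for all $i$, and $\pi_t$
is the identity. Thus $x^\ba$ is reducible, and the claim follows from this
contradiction.

Let $W_0=[n]$. To define $W_k$, scan $W_{k-1}$ in increasing order, and keep
each element that leans, at level $k$, neither on $0$ nor on an element
already kept. Then $|W_k|\le n/(k+1)$. Let $k_j\le n$ be the first $k$ such
that $j\notin W_k$. At level $k_j$, the index $j$ leans on an element of
$W_{k_j}\cup\{0\}$, which we call its parent. The bound on $|W_k|$ gives
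\begin{align*}
\frac1n\sum_j\log(4k_j+2)&\le\log6+\sum_{k\ge2}\frac1k\log\frac{2k+1}{2k-1}
\le\log 6+\sum_{k\ge2}\frac1{k^2-1/4}<\log12,\\
\frac1n\sum_j\log k_j&\le\sum_{k\ge2}\frac1k\log\frac k{k-1}\le1 .
\end{align*}
By the second inequality, there are at most $(e^2\zeta(2))^n\le13^n$ possible
sequences $(k_j)$. Given this sequence, there are at most
$2k_j(|W_{k_j}|+1)\le4n$ choices for the parent of $j$ and the corresponding
value of $t$. We finally choose the vectors $a_j$ by decreasing values of
$k_j$. By the first inequality, this can be done in at most $12^{dn}$ ways.
\end{proof}

\subsection{The growth constant}

Let $u_n=\dim\DR_{d,n}/n!$.

\begin{Lemma}\label{lem:collide}
We have $u_{m+m'}\ge u_mu_{m'}$. Moreover, if $n=mr^d$, the part of
$\DR_{d,n}$ of degree at most $dmrn$ has dimension at least $n!\,u_m^{n/m}$.
\end{Lemma}

\begin{proof}
Take distinct points $z_1,\ldots,z_q$ of $\cs^d$, and write
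$n=m_1+\cdots+m_q$. Colour the columns so that $m_t$ of them have colour $t$.
Translating each column by the point of its colour gives a surjection from
$\cs[X]$ to $\bigotimes_t\DR_{d,m_t}$. Different colourings give quotients
supported at different points. Hence $\cs[X]$ surjects on their product $A$,
which has dimension $n!\prod_tu_{m_t}$.

Each $p_b$ is mapped to the constant $\sum_tm_tz_t^b$. By induction on $D$,
the image in $A$ of the polynomials of degree at most $D$ is therefore spanned
by any homogeneous polynomials that span $\DR_{d,n}$ up to degree $D$. The
case $q=2$ gives the first statement.

For the second one, take all points of $[r]^d$, with $m_t=m$. By Example~2,
the polynomial $\prod_{t=1}^r(y-t)^m$ vanishes in $A$ for every variable $y$.
Thus $A$ is spanned by monomials of degree at most $dmrn$.
\end{proof}

By Fekete's lemma and Proposition~\ref{prop:crude}, $u_n^{1/n}$ converges to
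its supremum $\rho_d$, and $\rho_d\le52e\cdot12^d$. When $n=mr^d$ we have
$dmr\le em\mu$, because $d!\ge(d/e)^d$. The upper limit in~\eqref{sup} is thus
at least $u_m^{1/m}$ for $c=em$. This proves~\eqref{sup}, and leaves us with
the lower bound of Theorem~\ref{thm:total}.

\section{The lower bound}\label{sec:lower}

The polynomial ring is spanned by coinvariants multiplied by products of power
sums. We truncate each column at some degree $D$, and show that few products
of power sums matter. The constant $4$ arises as follows. A vector of length
$tD$ can be chosen in a proportion $t^d$ of all ways, and it fits in a
proportion $(1-t)^d$ of all columns. The product of these proportions is at
most $4^{-d}$.

\begin{Proposition}\label{prop:lower}
There is an absolute constant $K$ with the following property. Assume that
$n\ge d\ge K$, that $D\ge d^2$, and that
$$
V:=\binom{D+d}{d}\le\frac{4^d\,n}{Kd^4}.
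$$
Then the part of $\DR_{d,n}$ of degree at most $nD$ has dimension at least
$(V/K)^n$.
\end{Proposition}

\begin{proof}
Since $D\ge d^2$, we have, for $t\ge0$,
\begin{equation}\label{simplex}
\#\{b\in\ns^d:|b|\le tD\}\le(t+1/d)^d\,V .
\end{equation}
Let $Q$ be the quotient of $\cs[X]$ by the monomials $x_i^b$ with $|b|>D$. It
has dimension $V^n$ and top degree $nD$. Let $G$ be a set of monomials that
forms a basis of $\DR_{d,n}$ up to degree $nD$. By induction on the degree,
$Q$ is spanned by the products $p_B\,g$. Here $g\in G$, and
$p_B=\prod_{b\in B}p_b$ for a multiset $B$ of non-zero vectors of length at
most $D$, with total length at most $nD$.

We call $b$ \emph{large} if $|b|>D/4$, and \emph{small} otherwise. Let
$k=\lceil n/d\rceil$.

\medskip
Let us first count the multisets $B$ with fewer than $k$ large elements. Their
large elements can be chosen in at most
$\binom{V+k}{k}\le e^{3dk}\le e^{6n}$ ways. Their small elements can be chosen
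in at most
$$
e^n\prod_{0<|b|\le D/4}\big(1-e^{-|b|/D}\big)^{-1}
\le e^n\prod_{0<|b|\le D/4}\frac{2D}{|b|}
$$
ways. By~\eqref{simplex}, the product has at most $e^44^{-d}V\le n$ factors.
The number of vectors of a given length increases with this length. Hence the
average of $\log(2D/|b|)$ is at most the average of $\log(2D/u)$ for
$1\le u\le D/4$, which is less than $4$. Altogether, there are at most
$e^{11n}$ multisets of this kind.

\medskip
The other products lie in the ideal $J$ of $Q$ generated by the $p_B$ for
which $B$ consists of exactly $k$ large vectors. The dimension of $J$ is at
most the number of pairs $(B,\ba)$ such that $p_Bx^\ba\ne0$ in $Q$. For such a
pair, the elements of $B$ can be assigned to columns so that no column exceeds
the length $D$. Give each large vector $b$ the \emph{class}
$j=\lfloor d|b|/D\rfloor$, which lies between $d/4-1$ and $d$. We record the
multiset of the $k$ pairs (class, column) of the assignment. The number of
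records is at most
$$
\binom{n(d+1)+k}{k}\le(4d^2)^k .
$$

Fix a record, with $k_j$ elements of class $j$. If column $i$ receives the
classes $j_1,\ldots,j_r$, with $r\ge1$, then by~\eqref{simplex} the number of
choices for $a_i$ is at most
$$
\Big(1-\frac{j_1+\cdots+j_r-1}{d}\Big)^dV
\le V\prod_{u=1}^r\Big(1-\frac{j_u-1}d\Big)^d .
$$
There are at most $V_j:=((j+2)/d)^d\,V$ vectors of class $j$. So the number of
choices for $B$ is at most
$$
\prod_j\frac{(V_j+k)^{k_j}}{k_j!}
\le\Big(\frac{4d}{k}\Big)^k\prod_j(V_j+k)^{k_j}.
$$
Finally, $(j+2)(d+1-j)\le(d+3)^2/4$ and $j\ge d/4-1$, so that
$$
(V_j+k)\Big(1-\frac{j-1}d\Big)^d\le e^6\,4^{-d}\,V+e^3(3/4)^d\,k .
$$
As $4^{-d}V/k\le1/(Kd^3)$, we obtain
$$
\dim J\le V^n\Big(\frac{16e^6}{K}+16e^3d^3(3/4)^d\Big)^k\le\frac{V^n}2
$$
when $K$ is large enough. Therefore $V^n\le V^n/2+e^{11n}|G|$, and the
proposition follows.
\end{proof}

Given $c>0$ and $d\ge K$, let $c'=\min\big(c,\,4(2Kd^4)^{-1/d}\big)$ and
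$D=\lfloor c'\mu\rfloor$. Then $V\sim c'^{\,d}n$ as $n\to\infty$, and the
proposition gives
$$
\liminf_{n\to\infty}\big(\dim\DR_{d,n}[c]/n!\big)^{1/n}\ge e\,c'^{\,d}/K .
$$
Since $c'$ tends to $\min(c,4)$ as $d$ grows, this is the lower bound of
Theorem~\ref{thm:main}. The case $c=4$ gives the lower bound of
Theorem~\ref{thm:total} for $d\ge K$. For $d<K$, it suffices to note that
$\rho_d\ge u_1=1$.

\section{The upper bound}\label{sec:upper}

In view of~\eqref{trivial}, the following result completes the proof of
Theorem~\ref{thm:main}.

\begin{Proposition}\label{prop:upper}
Let $c>0$ and $0<\eps<1$. For $d$ large enough, and $n$ large enough in terms
of $d$,
$$
\dim\DR_{d,n}[c]\le\big(30\sqrt d\,n\big)^n\big(4e^{10\eps}\big)^{dn}.
$$
\end{Proposition}

Here is the idea. The relation $p_b\,x^\ba/x_j^b\in I$ expresses $x^\ba$ in
terms of the monomials in which a piece $b$ of $a_j$ has moved to another
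column. We take $b$ close to $a_j/2$. We design a potential that decreases
under each of these moves, unless the exponent of the receiving column is
nearly parallel to $b$. In an irreducible monomial, every typical column has
such a \emph{rival}, and the rival determines $a_j$ up to about $4^d$ choices.

This is not enough, because a few columns may be rivals of one another, and
then nothing determines the first of them. We will see that a few rivals can
be eliminated from the relation at no cost, unless they are extremely close to
column $j$. These \emph{twins} are expensive to eliminate. But each of them is
determined by $a_j$ up to about $2^d$ choices, and this pays for the expense.

\subsection{Constants, and a norm}

We fix $c$ and $\eps$, and choose successively:
\begin{itemize}
\item $\delta\in(0,1/e)$ such that $\delta\log((c+1)/\delta)\le\eps$, and
$L=\max(5,3c/\delta)$;
\item positive integers $S$ and $k$ such that $2^{S+2}\ge L$ and
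$S(1-\delta/3)^k\le\delta/3$;
\item an integer $F$, large in terms of $S$ and $\eps$;
\item an integer $\beta$, large in terms of $\eps$.
\end{itemize}
From now on, a \emph{constant} is a number that depends only on these choices.
We assume that $d$ is large in terms of the constants, and that $n$ is large
in terms of $d$.

The usual norm is too wasteful for rounding real vectors to integer ones. We
use instead the following case of~\cite[Thm.~1.3]{orw}: \emph{there is an
absolute constant $C_0$ such that, for each $\beta>25$, some lattice of
covolume $1$ in $\rs^\beta$ has between $v/2$ and $3v/2$ points in every
Euclidean ball of volume $v\ge C_0\beta^3$.} We identify this lattice with
$\zs^\beta$, and rescale so that the unit ball has volume $C_0\beta^3$. As
$\beta$ is large, this gives a Euclidean norm on $\rs^\beta$ such that
\begin{equation}\label{balls}
1\le\#\big(\zs^\beta\cap\mathcal B\big)\le\frac{(e^\eps\lambda)^\beta}{\beta+1}
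\end{equation}
for every closed ball $\mathcal B$ of radius $\lambda\ge1$.

We split the $d$ coordinates into $h$ \emph{blocks}. All have size $\beta$,
except the last one, which has size at most $\beta$. The first $h-1$ blocks
carry the above norm, and the last one carries the usual norm divided by
$\sqrt\beta$. For $v\in\rs^d$, we define $\|v\|^2$ as the \emph{average} of
the squared norms of the $h$ blocks of $v$. For each $z\in\rs^d$, we choose a
vector $[z]\in\zs^d$ that lies within distance $1$ of $z$ in every block. In
particular, $\|z-[z]\|\le1$.

\begin{Lemma}\label{lem:count}
Let $z\in\rs^d$, and let $\lambda\ge1$ be bounded by a constant.
\begin{enumerate}
\item[(i)] At most $(e^{2\eps}\lambda)^d$ points of $\zs^d$ lie within
distance $\lambda$ of $z$ in every block.
\item[(ii)] If $\lambda\ge2$, at most $(e^{2\eps}\lambda)^d$ points
$v\in\zs^d$ satisfy $\|v-z\|\le\lambda$.
\end{enumerate}
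\end{Lemma}

\begin{proof}
The first point follows from~\eqref{balls}, as the last block only contributes
a constant factor.

For the second one, give a point at distance $r$ from $z$ in some block the
weight $\exp(-\beta r^2/(2\lambda^2))$. By~\eqref{balls}, the total weight of
the integer points of one of the first $h-1$ blocks is at most
$$
\frac{e^{\eps\beta}}{\beta+1}\int_0^\infty
\Big(1+\lambda^\beta(2u/\beta)^{\beta/2}\Big)e^{-u}\,du
\le\frac{e^{\eps\beta}}{\beta+1}\Big(1+\beta\lambda^\beta e^{-\beta/2}\Big)
\le(e^\eps\lambda)^\beta e^{-\beta/2}.
$$
We have used Stirling's formula and the inequality $\lambda\ge\sqrt e$. The
total weight in the last block is bounded by a constant. If
$\|v-z\|\le\lambda$, the product of the $h$ weights of $v$ is at least
$e^{-\beta h/2}$. The result follows.
\end{proof}

\subsection{Rivals and twins}

Let $P=\lfloor\mu/F\rfloor$. The \emph{rank} of $a\in\ns^d$ is
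$f(a)=\lfloor|a|/P\rfloor$. If it is positive, the \emph{slope} of $a$ is
$\hat a=a/f(a)$. Note that $f(a+b)\ge f(a)+f(b)$. Given a monomial $x^\ba$, we
write $f_i=f(a_i)$, and take for its potential the triple
\begin{equation}\label{potential}
\Bigg(-\sum_if_i,\quad\#\{i:f_i=0\},\quad
\sum_{i:f_i>0}\frac{\|a_i\|^2+4/3}{f_i}\Bigg),
\end{equation}
with the lexicographic order.

We call $a$ \emph{regular} if $4\mu<|a|\le L\mu$, if all its coordinates are
at least $\sqrt\mu$, and if
$$
\sqrt\mu\le|a|-Pf(a)\le P-\sqrt\mu .
$$
A column $i$ is regular if $a_i$ is. The rank of a regular vector lies between
the constants $4F$ and $2LF$. The number of non-regular vectors of length at
most $L\mu$ is $4^dn+o(n)$, and thus at most $2\cdot4^dn$.

\medskip
Let $a$ be regular of rank $f$, and let $1\le s\le S$. We cut $s$
\emph{pieces} out of $a$, as follows. Let $g=\lfloor f/(s+1)\rfloor$ and
$r_t=f-tg$. Starting from $q_0=a$, define, for $1\le t\le s$,
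$$
b_t=\big[g\,q_{t-1}/r_{t-1}\big]\qquad\hbox{and}\qquad q_t=q_{t-1}-b_t .
$$
Since $F$ is large, we have $g/f\ge e^{-\eps/4}/(s+1)$.

We will make repeated use of the following identity, valid for vectors $v_t$
and positive numbers $m_t$:
\begin{equation}\label{merge}
\sum_t\frac{\|v_t\|^2}{m_t}-\frac{\|\sum_tv_t\|^2}{\sum_tm_t}
=\min_{z}\sum_tm_t\Big\|\frac{v_t}{m_t}-z\Big\|^2\ge0 .
\end{equation}
Apply it to $b_t-g\hat a$ and $q_t-r_t\hat a$, with weights $g$ and $r_t$. The
right-hand side is then $1/g+1/r_t$ times the squared rounding error, which is
at most $1$. Summing over $t$ gives
\begin{equation}\label{defect}
f\Bigg(\frac{\|q_s-r_s\hat a\|^2}{r_s}
+\sum_{t=1}^s\frac{\|b_t-g\hat a\|^2}{g}\Bigg)
\le\sum_{t=1}^s\Big(\frac fg+\frac f{r_t}\Big)=\sigma_s+O(1/F),
\end{equation}
where the implied constant only depends on $S$, and
$$
\sigma_s=(s+1)\Big(s+1+\frac12+\cdots+\frac1s\Big).
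$$
Thus $\sigma_1=4$, $\sigma_2=21/2$ and $\sigma_3=58/3$.

\begin{Definition}
Let $j$ be a regular column of $x^\ba$, and let $b_1,\ldots,b_s$ be the pieces
of $a_j$. A column $i\ne j$ is an \emph{$s$-rival} of $j$ if $f_i>0$ and, for
some $t\le s$,
$$
f_j\,\|\hat a_i-b_t/g\|\le e^\eps\,2^{s+1}.
$$
\end{Definition}

By~\eqref{defect}, there is a constant $\Lambda$ such that every $s$-rival,
for $s\le S$, satisfies
\begin{equation}\label{near}
f_j\,\|\hat a_i-\hat a_j\|\le\Lambda .
\end{equation}

\begin{Definition}
Let $i\ne j$ be two regular columns with $f_i\le f_j$, and let
$$
w_{ij}=\frac{\hat a_j-\hat a_i}{1/f_i+1/f_j}.
$$
A block \emph{separates} $i$ from $j$ if $w_{ij}$ has norm greater than $1$ in
this block. We say that $i$ is a \emph{twin} of $j$ if~\eqref{near} holds and
fewer than $kS$ blocks separate $i$ from $j$.
\end{Definition}

\begin{Lemma}\label{lem:choices}
\begin{enumerate}
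\item[(i)] Given $a_i$ and $s\le S$, there are at most
$(2^{s+1}e^{6s\eps})^d$ regular vectors $a_j$ for which $i$ is an $s$-rival of
$j$.
\item[(ii)] Given $a_j$, there are at most $(2e^{3\eps})^d$ vectors $a_i$ for
which $i$ is a twin of $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The number of choices for $f=f_j$ and $t$ is bounded by a constant. The
piece $b_t$ lies in a given ball of radius
$\lambda=e^\eps2^{s+1}g/f\ge2$, to which we apply Lemma~\ref{lem:count}(ii).
In every block, $q_{t-1}$ lies within distance $r_{t-1}/g$ of $r_{t-1}b_t/g$.
Similarly, for $u=t-1,\ldots,1$, the vector $q_{u-1}$ lies within distance
$r_{u-1}/r_u$ of $r_{u-1}q_u/r_u$ in every block. We apply
Lemma~\ref{lem:count}(i) to these $t$ steps. The product of their radii is
$f/g$, so that there are at most $(2^{s+1}e^{(3+2t)\eps})^d$ choices for
$a_j=q_0$. The remaining factor $e^{\eps d}$ absorbs the choice of $f$ and
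$t$.

(ii) Choose $f_i$, and the set of separating blocks. This can be done in
$d^{O(1)}$ ways. We have
$$
a_i=f_i\hat a_j-(1+f_i/f_j)\,w_{ij}.
$$
In a non-separating block, $a_i$ thus lies within distance $2$ of
$f_i\hat a_j$. In each of the other blocks, it lies within distance
$\Lambda\sqrt h$ of this point, by~\eqref{near}. By~\eqref{balls}, there are
at most $d^{O(1)}(2e^\eps)^d$ possibilities in total.
\end{proof}

\subsection{A straightening rule}

\begin{Proposition}\label{prop:rule}
Let $j$ be a regular column of $x^\ba$. Let $s\le S$, and let $U$ be a set of
$s-1$ other columns. Let $E$ be the set of $s$-rivals of $j$ that are not in
$U$. Assume that $|E|\le k$, and that each element of $E$ is regular, has rank
at most $f_j$, and is not a twin of $j$. Then $x^\ba$ is reducible for the
potential~\eqref{potential}.
\end{Proposition}

The proof needs one numerical fact, which explains the constant $4/3$ in the
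potential.

\begin{Lemma}\label{lem:num}
For $1\le u\le s$, let $A_u=\sigma_s+\dfrac43\cdot\dfrac u{s+1-u}$. Then
$A_u\le2\sigma_s$ and
$$
\frac{s+1}u\,A_u+\frac3{16}A_u^2\le4^{s+1}.
$$
\end{Lemma}

\begin{proof}
The first inequality holds because $\sigma_s\ge4s/3$. When $s=1$, we have
$A_1=16/3$, and the second one is an equality. When $s=2$, we have $A_1=67/6$
and $A_2=79/6$, and the left-hand side is less than $57$ in both cases.

For $s\ge3$, we have $A_u\le\sigma_s+4s/3\le\frac32(s+1)^2$. This is checked
directly for $s=3$, and follows from
$1+\frac12+\cdots+\frac1s\le\frac s2+\frac16$ for $s\ge4$. The left-hand side
is then at most $\frac32(s+1)^3+\frac{27}{64}(s+1)^4$. This bound equals $204$
when $s=3$, and is multiplied by less than $4$ when $s$ increases by $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rule}]
Write $f=f_j$, and let $b_1,\ldots,b_s$ be the pieces of $a_j$.

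\medskip
\noindent\emph{The relation.}
Each $i\in E$ satisfies~\eqref{near} and is not a twin, so that at least $kS$
blocks separate it from $j$. We can thus assign to the pairs
$(t,i)\in[s]\times E$ pairwise distinct blocks, the block of $(t,i)$
separating $i$ from $j$. In this block, there is an integer vector
$\gamma_{t,i}$ of norm at most $3$ that is strictly closer to $w_{ij}$ than
$0$ is. Indeed, it suffices to round $w_{ij}$, after shrinking it to norm $2$
if it is longer. We extend $\gamma_{t,i}$ by zero outside its block. These
vectors are pairwise orthogonal, and
\begin{equation}\label{gamma}
\|\gamma_{t,i}\|\le3/\sqrt h,\qquad\|\gamma_{t,i}-w_{ij}\|<\|w_{ij}\| .
\end{equation}
Let $W=[n]\setminus U$, and consider
$$
\Psi=\frac{x^\ba}{x_j^{b_1+\cdots+b_s}}\sum_{\varphi:[s]\to W}\omega(\varphi)
\prod_{t=1}^s\Bigg(x_{\varphi(t)}^{b_t}
\prod_{i\in E}\Big(1-x_i^{\gamma_{t,i}}x_{\varphi(t)}^{-\gamma_{t,i}}\Big)\Bigg).
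$$
Expanding the inner products amounts to choosing subsets $E_t\subset E$. We
write
$$
b'_t=b_t-\sum_{i\in E_t}\gamma_{t,i}.
$$
The vectors $\gamma_{t,i}$ and the rounding errors remain bounded as $n$
grows, while the coordinates of regular vectors are at least $\sqrt\mu$. Hence
all exponents are non-negative, and each $b'_t$ is non-zero. So $\Psi$ is a
combination of monomial multiples of the polynomials
$H_W(b'_1,\ldots,b'_s)$. As $s>n-|W|$, Lemma~\ref{lem:rel} shows that
$\Psi\in I$.

A map $\varphi$ that takes a value in $E$ contributes $0$ to $\Psi$. The map
that is constant equal to $j$, with all sets $E_t$ empty, gives $s!\,x^\ba$.
We will prove that every other term has a smaller potential.

\medskip
\noindent\emph{The first two components of the potential.}
Up to a bounded error, the lengths of $b'_t$ and $q_s$ are $g|a_j|/f$ and
$r_s|a_j|/f$. By regularity of $a_j$, each $b'_t$ has rank $g$, and the sum of
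$q_s$ and $u$ of the vectors $b'_t$ has rank $r_s+ug>0$. By regularity again,
the columns of $E$ keep their ranks.

Consequently, the total rank of a term is at least that of $x^\ba$. If it is
larger, the potential is smaller. If it is equal and some column of rank $0$
receives a piece, the potential is smaller too.

We are left with the terms in which each receiving column has positive rank,
and gains exactly $g$ in rank for each piece. We must compare the third
components. The sum of the exponents and the sum of the ranks are the same as
in $x^\ba$. We may therefore replace each exponent $a$ of positive rank by
$a-f(a)\hat a_j$, since this changes both third components by the same amount.
The exponent of column $j$ in $x^\ba$ then becomes $0$.

\medskip
\noindent\emph{All pieces return to $j$.}
By orthogonality, the third component changes by
$$
\sum_t\sum_{i\in E_t}\Big(\frac1{f_i}+\frac1{f_j}\Big)
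\Big(\|\gamma_{t,i}-w_{ij}\|^2-\|w_{ij}\|^2\Big).
$$
By~\eqref{gamma}, this is negative unless all sets $E_t$ are empty.

\medskip
\noindent\emph{Some pieces go elsewhere.}
Assume that $u\ge1$ pieces go to columns other than $j$. Such a column $l$
lies neither in $U$ nor in $E$, and so it is not an $s$-rival of $j$. Let
$u_l$ be the number of pieces that it receives.

Below, $o(1)$ tends to $0$ as $d$ grows, uniformly in $n$ and $\ba$.
By~\eqref{gamma}, we have $\|b'_t-b_t\|=o(1)$. Hence, for $d$ large,
$$
\theta_l:=\min_t\,f\,\|\hat a_l-b'_t/g\|\ge e^{\eps/2}\,2^{s+1}.
$$
Let $\kappa_t=\|b'_t-g\hat a_j\|^2/g$. We now bound the change in the
contribution of each column.

By~\eqref{near} and~\eqref{gamma}, the contributions of the columns of $E$
change by $o(1)$. By~\eqref{merge}, the contribution of column $j$ increases
by at most
$$
\frac{\|q_s-r_s\hat a_j\|^2}{r_s}+\sum_{\varphi(t)=j}\kappa_t
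+\frac43\Big(\frac1{f-ug}-\frac1f\Big).
$$
For a receiving column $l$, we apply~\eqref{merge} with the weights
$f_l,g,\ldots,g$. Its right-hand side is at least
$$
\sum_{\varphi(t)=l}\min_z\Big(\frac{f_l}{u_l}\|\hat a_l-z\|^2
+g\|b'_t/g-z\|^2\Big)
\ge\frac{f_l\,u_lg}{f_l+u_lg}\cdot\frac{\theta_l^2}{f^2}.
$$
Taking into account the term $4/3$, we find that the contribution of column
$l$ increases by at most
$$
\sum_{\varphi(t)=l}\kappa_t-\frac{\ell_l}f,\qquad\hbox{where}\quad
\ell_l=\frac{\tau\,(\theta_l^2+\frac43y^2)}{1+\tau y},\quad
\tau=\frac{u_lg}f,\quad y=\frac f{f_l}.
$$
We add these bounds, multiply by $f$, and use~\eqref{defect} and
$g\le f/(s+1)$. The total change, multiplied by $f$, is at most
\begin{equation}\label{total}
A_u-\sum_l\ell_l+O(1/F)+o(1).
\end{equation}

For $A>0$, the inequality $\ell_l\ge A$ reads
$\theta_l^2\ge A/\tau+Ay-\frac43y^2$. Whatever the value of $y$, it holds as
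soon as
$$
\theta_l^2\ge A/\tau+\tfrac3{16}A^2 .
$$
Recall that $\theta_l^2\ge e^\eps4^{s+1}$ and
$\tau\ge e^{-\eps/4}u_l/(s+1)$. By Lemma~\ref{lem:num}, we can take
$A=e^{\eps/2}A_{u_l}$.

Finally, $\sum_lA_{u_l}\ge A_u$. This is an equality if there is only one
column $l$, and otherwise the sum is at least $2\sigma_s$. As $A_u\ge4$, the
quantity~\eqref{total} is at most
$$
-4\,(e^{\eps/2}-1)+O(1/F)+o(1),
$$
which is negative for $F$ and $d$ large.
\end{proof}

\subsection{Counting irreducible monomials}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $x^\ba$ be irreducible for the potential~\eqref{potential}, and of degree
at most $cn\mu$.

We first choose a set $Z$ of at most $\delta n$ columns, called \emph{seeds},
such that:
\begin{itemize}
\item $Z$ contains all columns $i$ with $|a_i|>L\mu$;
\item if $j\notin Z$ is regular and has more than $k$ $s$-rivals, for some
$s\le S$, then one of these $s$-rivals is in $Z$.
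\end{itemize}
To see that $Z$ exists, select each column independently with probability
$\delta/3$. Add the columns that violate the second condition. Their expected
number is at most $nS(1-\delta/3)^k\le\delta n/3$. Then add the columns of
length greater than $L\mu$, of which there are at most
$cn/L\le\delta n/3$.

\medskip
We now reveal the exponents one after the other. We begin with the seeds, and
continue with the other non-regular columns. Then, as long as some columns are
hidden, we choose a hidden column $j$ of maximal rank, which we call a
\emph{leader}. Let $U$ be the set of its hidden twins, and let $s=|U|+1$. We
reveal $a_j$, and then the exponents of the columns of $U$.

If $s\le S$, then $j$ has an $s$-rival that was revealed before it. Indeed,
assume that all its $s$-rivals are hidden. Then none of them is a seed, so
that there are at most $k$ of them. They are regular, their ranks are at most
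$f_j$, and those outside $U$ are not twins of $j$. By
Proposition~\ref{prop:rule}, $x^\ba$ would be reducible.

In this case, we choose such a rival as the \emph{parent} of $j$. If $s>S$,
the leader has no parent. In both cases, $j$ is the parent of the columns of
$U$. This defines a forest on $[n]$, whose vertices have five possible types:
seed, other non-regular column, leader with a parent, leader without a parent,
and twin. The value of $s$ attached to a leader is determined by the number of
its children of the last type.

\medskip
Let us fix the types and the forest, and count the corresponding monomials,
parents before children.
\begin{itemize}
\item A non-regular column that is not a seed has at most $2n\cdot4^d$
possible exponents.
\item A leader with a parent has at most $(2^{s+1}e^{6s\eps})^d$ possible
exponents, by Lemma~\ref{lem:choices}(i).
\item A leader without a parent has at most $2nL^d\le2n\cdot2^{(s+1)d}$
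possible exponents, because $s>S$.
\item A twin has at most $(2e^{3\eps})^d$ possible exponents, by
Lemma~\ref{lem:choices}(ii).
\end{itemize}
A leader and its $s-1$ twins thus account together for a factor at most
$$
\big(2^{s+1}\,2^{s-1}\,e^{9s\eps}\big)^d=\big(4e^{9\eps}\big)^{sd},
$$
times $2n$ if the leader has no parent.

As for the seeds, let $z=|Z|$, and assume that $z\ge1$. The number of choices
for their exponents is at most
$$
\binom{\lfloor cn\mu\rfloor+dz}{dz}
\le\Big(\frac{e(c+1)n\mu}{dz}\Big)^{dz}
\le\big(3\sqrt d\,n\big)^z\Big(\frac{(c+1)n}{z}\Big)^{dz}
\le\big(3\sqrt d\,n\big)^z\,e^{\eps dn}.
$$
We have used the inequality $(e\mu/d)^d\le3\sqrt d\,n$, and the fact that
$z\log((c+1)n/z)$ increases with $z$ for $z\le\delta n$.

Finally, there are at most $5^n$ ways to choose the types, and at most $n$
ways to choose each parent. Every column contributes exactly one factor $n$,
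either through its parent, or in the above bounds if it has none. The number
of irreducible monomials of degree at most $cn\mu$ is therefore at most
$$
\big(5\cdot2\cdot3\sqrt d\,n\big)^n\big(4e^{10\eps}\big)^{dn}.
$$
This proves the proposition, and Theorem~\ref{thm:main}.
\end{proof}

\section{Final comments}\label{sec:final}

\noindent{\bf The whole space.}
We conjecture that $\rho_d^{1/d}\to4$, whereas Theorem~\ref{thm:total} only
places the limit points of this sequence in $[4,12]$. One obstacle is visible
in Lemma~\ref{lem:choices}(i). A rival determines the slope of a column, but
not its rank. The number of possible ranks grows with $c$, and is harmless
only if $d$ is large compared to $\log c$. A straightening rule that also
controls the rank, uniformly in $c$, seems to be the main missing ingredient.

\medskip
\noindent{\bf Small values of $d$.}
We have $\rho_1=1$ and $\rho_2=e$. Our estimates lose factors that are
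negligible only for large $d$, and they do not determine $\rho_3$. It would
also be interesting to know the true order of $\rho_d/4^d$. By
Theorem~\ref{thm:total}, this ratio decays at most polynomially.

\medskip
\noindent{\bf The sign component and higher spaces.}
The Tamari numbers were meant to describe the sign component, and the
$m$-Tamari numbers the higher spaces built from powers of the ideal of
alternants~\cite{bpr,bfp}. Our straightening rules act on monomials of the
whole polynomial ring. They respect neither the isotypic decomposition nor
these powers. Is there a limit shape for the sign component, and does its
transition also occur at $4$? Where does the transition move when $m$ grows?

\end{document}
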